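\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathsf{CP}}
\newcommand{\UCP}{\mathsf{UCP}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Distances of completely positive maps]{Bures Distance, Representation Distance\\ and Monotone Complete $\mathsf{C}^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bures distance $\beta$ and the representation distance $\gamma$ between completely positive maps with values in a unital $\mathsf{C}^*$-algebra $B$ are considered. Both are known to be metrics if $B$ is a von Neumann algebra or is injective. For $\beta$ the triangle inequality is known to fail in an example, while for $\gamma$ the existence of such an example was left open by Bhat and Mukherjee. The admissible ranges are determined here completely: each of the two distances is a metric for all domain algebras if, and only if, $B$ is monotone complete. Over any other range, two maps can be arbitrarily close to a third one while their mutual distance is almost $\sqrt2$ or more. In particular, this happens for every separable $B$ of infinite dimension. The monotone complete ranges are also exactly those for which the continuity theorem for Stinespring's dilation holds with the decomposable norm. Finally, $\beta$ is a metric for all ranges if, and only if, the domain has finite dimension.
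\end{abstract}
\maketitle
\tableofcontents

\section{Basic settings}\label{basic}
\subsection{The problem}
This paper deals with two ways of measuring the distance between completely positive maps by means of their dilations. Let $A$ and $B$ be unital $\mathsf{C}^*$-algebras. The set of completely positive maps from $A$ into $B$ is denoted by $\CP(A,B)$, and the subset of unital maps by $\UCP(A,B)$. An \emph{implementation} of $\varphi\in\CP(A,B)$ is a triple $(E,\sigma,x)$ consisting of a Hilbert $B$-module $E$, a unital $^*$-representation $\sigma$ of $A$ by adjointable operators on $E$, and a vector $x\in E$, such that
\[
\varphi(a)=\ip{x}{\sigma(a)x},\qquad a\in A .
\]
Implementations always exist, by Paschke's theorem \cite{Pa}. Two maps can be compared either by moving the vector or by moving the representation.

\begin{definition}\label{dist}
The \emph{Bures distance} of $\varphi,\varphi'\in\CP(A,B)$ is
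\[
\beta(\varphi,\varphi')=\inf\|x-x'\|,
\]
where $(E,\sigma,x)$ and $(E,\sigma,x')$ run through the implementations of $\varphi$ and $\varphi'$ which share module and representation. The \emph{representation distance} of $\varphi,\varphi'\in\UCP(A,B)$ is
\[
\gamma(\varphi,\varphi')=\inf\|\sigma-\sigma'\|_{\cb},
\]
where $(E,\sigma,x)$ and $(E,\sigma',x)$ run through the implementations which share module and vector.
\end{definition}

For $B=\C$ the function $\beta$ is the metric of Bures \cite{Bu}. It was extended to completely positive maps by Kretschmann, Schlingemann and Werner \cite{KSW}, who proved that for injective $B$
\begin{equation}\label{ksw}
\frac{\|\varphi-\varphi'\|_{\cb}}{\|\varphi\|^{1/2}+\|\varphi'\|^{1/2}}\le\beta(\varphi,\varphi')\le\|\varphi-\varphi'\|_{\cb}^{1/2}.
\end{equation}
The formulation by modules is due to Bhat and Sumesh \cite{BS}. They showed that $\beta$ is a metric if $B$ is a von Neumann algebra or is injective. They also gave examples of other ranges over which the upper estimate in \eqref{ksw} and the triangle inequality fail. The distance $\gamma$ was introduced by Bhat and Mukherjee \cite{BM}, and was shown there to be a metric for the same two classes of ranges. Whether the triangle inequality can fail for $\gamma$ remained open, see the introduction of \cite{BM}.

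Thus for $\beta$ two sufficient conditions and a counterexample are known, and for $\gamma$ only the sufficient conditions. The purpose of this paper is to answer the question of Bhat and Mukherjee and, for both distances, to find the condition on $B$ which is necessary as well as sufficient.

\subsection{Conventions}
Hilbert modules are right modules, with inner products linear in the second argument; see \cite{La} for the general theory. The adjointable operators on $E$ form the $\mathsf{C}^*$-algebra $\LL(E)$. A vector $x\in E$ is identified with the adjointable map $B\ni b\mapsto xb$, so that $xy^*$ is the operator $x\ip{y}{\cdot}$. A \emph{unit vector} obeys $\ip xx=1$. An \emph{isometry} is a $B$-linear map which preserves inner products; it need not be adjointable. The Cauchy--Schwarz inequality will be used in the form $\ip xy\ip yx\le\|y\|^2\ip xx$.

The infima in Definition \ref{dist} extend over non-void sets \cite{BS,BM}, and for unital maps one has $\beta\le\sqrt2$ and $\gamma\le2$. Both distances are symmetric and vanish exactly on the diagonal, since
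\[
\|\varphi-\varphi'\|\le(\|\varphi\|^{1/2}+\|\varphi'\|^{1/2})\,\beta(\varphi,\varphi'),\qquad
\|\varphi-\varphi'\|\le\gamma(\varphi,\varphi').
\]
Hence only the triangle inequality is in question.

The algebra $B$ is \emph{monotone complete} if each non-void, norm bounded, upward directed set of hermitian elements has a least upper bound in $B$. Von Neumann algebras and injective $\mathsf{C}^*$-algebras are monotone complete. For a difference $\Phi$ of completely positive maps, Haagerup's \emph{decomposable norm} is
\[
\|\Phi\|_{\dec}=\inf\{\|S(1)\|:\ S+\Phi\in\CP(A,B),\ S-\Phi\in\CP(A,B)\}.
\]
It dominates $\|\Phi\|_{\cb}$, with equality if $B$ is injective \cite{Haa}.

For an infinite set $I$ with $0\notin I$, let $A_I$ be the algebra of compact operators on $\ell^2(I\cup\{0\})$ with the unit adjoined. Its matrix units are denoted by $e_{ij}$. The set $I$ is called \emph{large enough for $B$} if $B$ has a faithful family of states of cardinality at most $|I|$. For separable $B$, or if $B$ has a faithful state, $I=\mathbb N=\{1,2,\dots\}$ is large enough. The algebra of convergent complex sequences is denoted by $\mathsf c$. Two auxiliary facts are placed in the appendices.

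\subsection{Outline of the results}
The principal result, Theorem \ref{main}, is the equivalence
\begin{equation}\label{equiv}
\begin{aligned}
B\text{ is monotone complete}\ &\Longleftrightarrow\ \beta\text{ is a metric on }\CP(A,B)\text{ for all }A\\
&\Longleftrightarrow\ \gamma\text{ is a metric on }\UCP(A,B)\text{ for all }A .
\end{aligned}
\end{equation}
One domain $A=A_I$ suffices as a test. There is also no intermediate behaviour. If $B$ is not monotone complete, then there are sequences $(\varphi_n)$, $(\varphi_n')$ in $\UCP(A_I,B)$ which converge to the same map with respect to both distances, and yet
\[
\beta(\varphi_n,\varphi_n')\ge\sqrt2-\tfrac3n,\qquad \gamma(\varphi_n,\varphi_n')\ge\sqrt2-\tfrac3n .
\]
An explicit triple for $\gamma$, with values in $\mathsf c$, is given in Example \ref{explicit}, which can be read independently of the classification.

Over a monotone complete range, \eqref{ksw} remains true with the same constants once $\|\cdot\|_{\cb}$ is replaced by $\|\cdot\|_{\dec}$ (Theorem \ref{cont}). Over any other range it does not. As to the domain, $\beta$ is a metric on $\CP(A,B)$ for all $B$ if, and only if, $\dim A<\infty$ (Theorem \ref{domain}).

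Sufficiency in \eqref{equiv} is proved in Section \ref{amalg}. It adapts the gluing of modules in \cite{BS,BM}, with the self-dual modules of Hamana, Lin and Frank \cite{Ham,Li,Fr1} in place of von Neumann modules. The main work lies in the necessity. In Section \ref{failure} it is shown that nearby implementations of two suitable maps yield an approximate solution of a Hahn--Banach problem for Hilbert modules. In Section \ref{pairings} it is shown that such approximate solutions already force monotone completeness. That the exact Hahn--Banach property characterizes monotone completeness is a theorem of Frank \cite{Fr2}, see also \cite{FP}. The approximate version needed here will be proved directly.

\section{Implementations and their amalgams}\label{amalg}
\subsection{Two basic estimates}
\begin{lemma}\label{rot}
If $(E,\sigma,x)$ and $(E,\sigma',x')$ implement unital maps $\varphi$ and $\varphi'$, then
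\[
\gamma(\varphi,\varphi')\le\|\sigma-\sigma'\|_{\cb}+8\|x-x'\| .
\]
In particular, $\gamma\le8\beta$.
\end{lemma}
\begin{proof}
Since $\gamma\le 2$, we may suppose that $\delta=\|x-x'\|<1/4$. With the projections $P=xx^*$ and $P'=x'x'^*$, put $T=x'x^*+(1-P')(1-P)$. Then $Tx=x'$, $T^*x'=x$, and
\[
T-1=(x'-x)x^*-x'(x'-x)^*(1-P).
\]
Thus $\|T-1\|\le2\delta$, and the spectrum of $|T|$ lies in $[1-2\delta,1+2\delta]$. The unitary $W=T|T|^{-1}$ obeys $Wx=x'$ and $\|W-1\|\le4\delta$. Hence $(E,W^*\sigma'(\cdot)W,x)$ implements $\varphi'$, and $\|W^*\sigma'(\cdot)W-\sigma'\|_{\cb}\le8\delta$.
\end{proof}

\begin{lemma}\label{declow}
For all $\varphi,\psi\in\CP(A,B)$ one has
\[
\|\varphi-\psi\|_{\dec}\le(\|\varphi\|^{1/2}+\|\psi\|^{1/2})\,\beta(\varphi,\psi).
\]
\end{lemma}
\begin{proof}
Let $(E,\sigma,x)$ and $(E,\sigma,y)$ implement $\varphi$ and $\psi$. Write $\varphi_v=\ip v{\sigma(\cdot)v}$ for $v\in E$. For $\lambda>0$ put $v=\lambda(x-y)$, $w=\lambda^{-1}(x+y)$ and $S=\frac12(\varphi_v+\varphi_w)$. Then $S\pm(\varphi-\psi)=\frac12\varphi_{v\pm w}$ is completely positive. The infimum over $\lambda$ of $\frac12(\|v\|^2+\|w\|^2)$ is $\|x-y\|\,\|x+y\|$, and $\|x+y\|\le\|\varphi\|^{1/2}+\|\psi\|^{1/2}$.
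\end{proof}

\subsection{Amalgams and the triangle inequality}
\begin{definition}
Let $(E_k,\sigma_k,x_k)$, $k=1,2$, implement the same map $\varphi$. An \emph{amalgam} of the two consists of an implementation $(H,\rho,z)$ of $\varphi$, isometries $i_k:E_k\to H$, and $^*$-homomorphisms $\Pi_k:\LL(E_k)\to\LL(H)$, such that
\[
i_kx_k=z,\qquad \Pi_k(T)\,i_k=i_kT,\qquad \Pi_k(\sigma_k(a))=\rho(a)\,\Pi_k(1)
\]
for all $T\in\LL(E_k)$ and $a\in A$.
\end{definition}
It follows that the projection $\Pi_k(1)$ commutes with $\rho(A)$, and that $\rho(a)i_k=i_k\sigma_k(a)$.

\begin{lemma}\label{tri}
Suppose that any two implementations of $\varphi$ have an amalgam. Then
\[
\beta(\psi_1,\psi_2)\le\beta(\psi_1,\varphi)+\beta(\varphi,\psi_2)
\]
for all $\psi_1,\psi_2\in\CP(A,B)$. If the three maps are unital, the same holds for $\gamma$.
\end{lemma}
\begin{proof}
Let $(E_k,\sigma_k,x_k)$ implement $\varphi$, and take an amalgam. If $(E_k,\sigma_k,y_k)$ implements $\psi_k$, then so does $(H,\rho,i_ky_k)$, and
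\[
\|i_1y_1-i_2y_2\|\le\|y_1-x_1\|+\|x_2-y_2\|.
\]
If instead $(E_k,\tau_k,x_k)$ implements $\psi_k$, put
\[
\rho_k(a)=\Pi_k(\tau_k(a))+\rho(a)(1-\Pi_k(1)).
\]
This is a unital representation, $(H,\rho_k,z)$ implements $\psi_k$, and $\rho_k-\rho=\Pi_k\circ(\tau_k-\sigma_k)$. Hence $\|\rho_1-\rho_2\|_{\cb}\le\|\tau_1-\sigma_1\|_{\cb}+\|\tau_2-\sigma_2\|_{\cb}$.
\end{proof}

\begin{lemma}\label{exist}
Any two implementations of $\varphi$ have an amalgam in each of the following cases:
\begin{enumerate}
\item $B$ is monotone complete;
\item $\dim A<\infty$, and $\varphi-\varepsilon\nu(\cdot)1$ is completely positive for some $\varepsilon>0$ and some faithful state $\nu$ of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G\subset E_1$ be the closed linear span of $\sigma_1(A)x_1B$, with the restriction $\sigma$ of $\sigma_1$. The rule $\sigma_1(a)x_1b\mapsto\sigma_k(a)x_kb$ defines isometries $V_k:G\to E_k$ which intertwine $\sigma$ and $\sigma_k$.

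In case (1) pass to the self-dual modules $G^\sharp$, $E_k^\sharp$ of Appendix \ref{appA}. By Lemma \ref{sharp}, each $V_k^\sharp$ is an adjointable isometry which intertwines $\sigma(\cdot)^\sharp$ and $\sigma_k(\cdot)^\sharp$.

In case (2) let $a_1,\dots,a_n$ be a basis of $A$ with $\nu(a_i^*a_j)=\delta_{ij}$. The adjointable map $R_k:B^n\to E_k$, $(b_j)\mapsto\sum_j\sigma_k(a_j)x_kb_j$, obeys $R_k^*R_k=[\varphi(a_i^*a_j)]\ge\varepsilon1$. Its range is therefore closed, equals $V_kG$, and is the range of the projection $R_k(R_k^*R_k)^{-1}R_k^*$. Thus $V_k$ itself is adjointable. In this case let the sign $\sharp$ stand for the identity operation.

In both cases $E_k^\sharp=V_k^\sharp G^\sharp\oplus N_k$, where $N_k=\ker V_k^{\sharp*}$ is invariant under $\sigma_k(A)^\sharp$. Let $H=G^\sharp\oplus N_1\oplus N_2$, with the direct sum $\rho$ of the three representations, and let $z=x_1\oplus0\oplus0$. The above decomposition gives an adjointable intertwining isometry $U_k:E_k^\sharp\to H$ with $U_kx_k=z$. Take $i_k=U_k|E_k$ and $\Pi_k(T)=U_kT^\sharp U_k^*$.
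\end{proof}

\begin{theorem}\label{suff}
Suppose that $B$ is monotone complete, or that $\dim A<\infty$. Then $\beta$ is a metric on $\CP(A,B)$, and $\gamma$ is a metric on $\UCP(A,B)$.
\end{theorem}
\begin{proof}
For monotone complete $B$, combine Lemmas \ref{tri} and \ref{exist}. Let $\dim A<\infty$. Fix a faithful state $\nu$ and an implementation $(E_0,\sigma_0,x_0)$ of $\nu(\cdot)1$. For $0<\varepsilon<1$ put $\varphi_\varepsilon=(1-\varepsilon)\varphi+\varepsilon\nu(\cdot)1$. By the same two lemmas, the triangle inequalities hold with $\varphi_\varepsilon$ as the intermediate map.

Let $(E,\sigma,x)$ and $(E,\tau,y)$ implement $\varphi$ and $\psi$. On $E\oplus E_0$ the map $\psi$ is implemented by $\tau\oplus\sigma_0$ and $y\oplus0$. The map $\varphi_\varepsilon$ is implemented by $\sigma\oplus\sigma_0$ and $\sqrt{1-\varepsilon}\,x\oplus\sqrt\varepsilon\,x_0$, and this vector tends to $x\oplus0$. Hence $\limsup_{\varepsilon\to0}\beta(\psi,\varphi_\varepsilon)\le\beta(\psi,\varphi)$. By Lemma \ref{rot} the same holds for $\gamma$. The triangle inequalities through $\varphi$ follow.
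\end{proof}

\subsection{The continuity theorem in the decomposable norm}
No weak$^*$ compactness is available over a general monotone complete algebra. The required intertwiner will therefore be given by a formula in two projections. The passage from a contractive intertwiner to a pair of vectors is the one used in \cite{KSW,BS}.

\begin{theorem}\label{cont}
If $B$ is monotone complete, then for all $\varphi,\psi\in\CP(A,B)$
\begin{equation}\label{conteq}
\beta(\varphi,\psi)\le\|\varphi-\psi\|_{\dec}^{1/2}.
\end{equation}
\end{theorem}
\begin{proof}
Let $S\pm(\varphi-\psi)$ be completely positive, and put $\chi=\frac12(S+\varphi+\psi)$. Then $\chi-\varphi$ and $\chi-\psi$ are completely positive. Implement $\chi$ once as a direct sum of implementations of $\varphi$ and $\chi-\varphi$, and once as a direct sum of implementations of $\psi$ and $\chi-\psi$. Take an amalgam of the two. Let $p$ and $q$ be the images under $\Pi_1$ and $\Pi_2$ of the projections onto the first summands. They commute with $\rho(A)$, and
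\[
\ip z{\rho(a)pz}=\varphi(a),\qquad\ip z{\rho(a)qz}=\psi(a),\qquad\ip zz=\chi(1).
\]
The hermitian contraction $h=p+q-1$ obeys $h^2+h=pq+qp$. Moreover, $h^2$ commutes with $p$ and $q$, and $qpq=qh^2$. Put
\[
T=2pq\,(1+|h|)^{-1}.
\]
This operator commutes with $\rho(A)$, and $pT=T$. By functional calculus,
\[
T^*T=q\,\frac{4h^2}{(1+|h|)^2}\le q,\qquad T+T^*=2\,\frac{h^2+h}{1+|h|}\ge2h .
\]
With respect to $\rho\oplus\rho$, the vectors $x=pz\oplus0$ and $y=Tz\oplus(q-T^*T)^{1/2}z$ implement $\varphi$ and $\psi$. Finally,
\[
\ip{x-y}{x-y}=\ip z{(p+q-T-T^*)z}\le\ip z{(2-p-q)z}=S(1).\qedhere
\]
\end{proof}

\section{Monotone completeness and approximate pairings}\label{pairings}
\subsection{Bounded families and their pairings}
Let $d=(d_i)$ and $d'=(d_i')$ be families in $B$ over the same index set. The letter $F$ will always stand for a finite, possibly empty, set of indices. Put
\[
s_F(d)=\sum_{i\in F}d_i^*d_i,\qquad m_F(d,d')=\sum_{i\in F}d_i^*d_i'.
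\]
An element $u\in B$ is a \emph{bound} of $d$ if $s_F(d)\le u$ for all $F$. Bounds are positive.

\begin{definition}\label{solv}
A \emph{datum} is a triple $(d,u,d')$ such that $u\le1$ is a bound of $d$ and $1$ is a bound of $d'$. Let $0<\kappa<1$. The datum is \emph{$\kappa$-solvable} if there are a family $\eta$ and an element $w\in B$ such that
\begin{enumerate}
\item $\kappa^21$ is a bound of $d'-\eta$;
\item $\bigl(w-m_F(d,\eta)\bigr)\bigl(w-m_F(d,\eta)\bigr)^*\le u-s_F(d)$ for all $F$.
\end{enumerate}
\end{definition}
The element $w$ serves as a value of the series $\sum_id_i^*\eta_i$, which need not converge in norm.

\begin{remark}\label{index}
Solvability is not affected by adding or removing indices at which both $d_i$ and $d_i'$ vanish, since $\eta_i=0$ may be chosen there. For each state $\omega$ of $B$, the number $\omega(d_i^*d_i+d_i'^*d_i')$ is non-zero for at most countably many $i$. Hence, if $I$ is large enough for $B$, every datum can be re-indexed by $I$.
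\end{remark}

For the next three lemmas, \emph{suppose that $\kappa<1$ is fixed and that all data are $\kappa$-solvable.} Put $K=(1-\kappa)^{-1}>1$. The first step removes the error in the family, at the price of the constant $K$.

\begin{lemma}\label{iter}
Let $u$ be any bound of $d$, and let $1$ be a bound of $d'$. Then there is $w\in B$ such that, for all $F$,
\begin{equation}\label{exact}
\bigl(w-m_F(d,d')\bigr)\bigl(w-m_F(d,d')\bigr)^*\le K^2\bigl(u-s_F(d)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
After scaling $d$ and $u$ we may suppose that $u\le1$. Put $d^{(0)}=d'$. Given $d^{(n)}$ with bound $1$, let $\eta^{(n)},w_n$ solve the datum $(d,u,d^{(n)})$. Then $d^{(n+1)}=\kappa^{-1}(d^{(n)}-\eta^{(n)})$ again has the bound $1$. It follows that $d_i'=\sum_{n\ge0}\kappa^n\eta_i^{(n)}$ for each $i$. The choice $F=\emptyset$ shows that $\|w_n\|\le1$, so $w=\sum_{n\ge0}\kappa^nw_n$ exists. With $v_n=w_n-m_F(d,\eta^{(n)})$ and the probability weights $p_n=(1-\kappa)\kappa^n$ we have
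\[
w-m_F(d,d')=K\sum_np_nv_n .
\]
Now \eqref{exact} follows from $(\sum p_nv_n)(\sum p_nv_n)^*\le\sum p_nv_nv_n^*\le u-s_F(d)$.
\end{proof}

\subsection{Minimal bounds and least bounds}
A bound $u$ of $d$ is \emph{minimal} if $u-e$ is not a bound for any non-zero $e\ge0$. For a minimal bound $u$, an element $v\in B$ and a constant $C>0$, the definition gives
\begin{equation}\label{minimal}
vv^*\le C\bigl(u-s_F(d)\bigr)\ \text{ for all }F\quad\Longrightarrow\quad v=0 .
\end{equation}
Since the hermitian part of $B$ is in general not a lattice, a minimal bound has no a priori reason to be the least one.

\begin{lemma}\label{least}
If $u$ is a minimal bound of $d$, then $u\le u'$ for every bound $u'$ of $d$.
\end{lemma}
\begin{proof}
Write $s_F=s_F(d)$. Fix a finite set $F_0$, and put $R=u-s_{F_0}$, $R'=u'-s_{F_0}$. For the family $(d_i)_{i\notin F_0}$, the element $R$ is a minimal bound and $R'$ is a bound. Let $\varepsilon>0$ and $b=(R'+\varepsilon)^{-1/2}$. The family $(d_ib)_{i\notin F_0}$ has the bound $1$. By Lemma \ref{iter} there is $w$ with
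\begin{equation}\label{wb}
(w-s_Fb)(w-s_Fb)^*\le K^2(R-s_F)
\end{equation}
for all $F$ disjoint from $F_0$. On the other hand, $0\le R-s_F\le R$ implies
\[
(R-s_F)\,b^2\,(R-s_F)\le\|b\|^2\|R\|\,(R-s_F).
\]
The element $v=w-Rb=(w-s_Fb)-(R-s_F)b$ therefore obeys
\[
vv^*\le2\bigl(K^2+\|b\|^2\|R\|\bigr)(R-s_F).
\]
By \eqref{minimal} we get $w=Rb$. For $F=\emptyset$, \eqref{wb} now reads $Rb^2R\le K^2R$. Multiplying from both sides by $(R+\delta)^{-1/2}$ and letting $\delta\downarrow0$ gives $\|bR^{1/2}\|\le K$. This means that $R\le K^2(R'+\varepsilon)$. Since $\varepsilon$ and $F_0$ were arbitrary,
\[
u-s_{F_0}\le K^2(u'-s_{F_0})\qquad\text{for all }F_0 .
\]
Equivalently, $u+\theta(u'-u)$ is a bound of $d$, where $\theta=K^2/(K^2-1)>1$. The number $\theta$ does not depend on $u'$, so the argument can be repeated. Thus $u+\theta^n(u'-u)$ is a bound, and in particular is positive, for every $n$. Dividing by $\theta^n$ and letting $n\to\infty$ yields $u'-u\ge0$.
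\end{proof}

\begin{lemma}\label{sums}
Every family which has a bound has a least bound.
\end{lemma}
\begin{proof}
Let $u$ be a bound of $(d_i)_{i\in J_0}$. We may suppose that $u\le1$. Consider the sets $Z$ of pairs $(e,n)$, with $0\ne e\ge0$ and $n\in\mathbb N$, such that $u$ remains a bound when one further member $e^{1/2}$ is adjoined to the family for each $(e,n)\in Z$. By Zorn's lemma there is a maximal $Z$. Let $d=(d_i)_{i\in J}$, $J\supset J_0$, be the enlarged family. A fixed $e$ occurs in $Z$ only finitely often, so by maximality $u-e$ is not a bound of $d$. Hence $u$ is a minimal bound of $d$, and by Lemma \ref{least} it is the least one. Consequently, with $s_F=s_F(d)$, for hermitian $g$, for $C>0$ and for finite $F_0$,
\begin{equation}\label{cancel}
g\le C(u-s_F)\ \text{ for all }F\supset F_0\quad\Longrightarrow\quad g\le0 ,
\end{equation}
because the premise says that $u-g/C$ is a bound.

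Apply Lemma \ref{iter} with $d_i'=d_i$ for $i\in J_0$ and $d_i'=0$ otherwise. Then $m_F(d,d')=s_{F\cap J_0}$. Put $h=\re w$. For every $v\in B$ and $\varepsilon>0$ one has $\pm\re v\le\varepsilon+vv^*/(4\varepsilon)$. Thus \eqref{exact} gives
\begin{equation}\label{pm}
\pm(h-s_{F\cap J_0})\le\varepsilon+\frac{K^2}{4\varepsilon}\,(u-s_F)\qquad\text{for all finite }F\subset J.
\end{equation}
If $F_0\subset J_0$ is finite and $F\supset F_0$, then $s_{F_0}-h\le s_{F\cap J_0}-h$. So \eqref{pm} and \eqref{cancel} yield $s_{F_0}\le h+\varepsilon$. If $u'$ is any bound of $(d_i)_{i\in J_0}$, then $h-u'\le h-s_{F\cap J_0}$, and the same two formulas yield $h\le u'+\varepsilon$. As $\varepsilon$ is arbitrary, $h$ is the least bound of $(d_i)_{i\in J_0}$.
\end{proof}

Together with Remark \ref{index} and Lemma \ref{directed}, this proves the following.

\begin{theorem}\label{criterion}
Let $B$ not be monotone complete, and let $I$ be large enough for $B$. Then for each $\kappa\in(0,1)$ there is a datum indexed by $I$ which is not $\kappa$-solvable.
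\end{theorem}

\section{When does the triangle inequality fail?}\label{failure}
\subsection{Completely positive maps attached to a bounded family}
Let $\varphi_0\in\UCP(A_I,B)$ be the map $a\mapsto a_{00}1$, where $a_{00}$ is the matrix entry of $a$ at $(0,0)$. Let $d=(d_i)_{i\in I}$ have the bound $u\le1$, and let $0<t\le1/2$. Put
\[
\hat d_0=(1-tu)^{1/2},\qquad\hat d_i=\sqrt t\,d_i\quad(i\in I).
\]
Note that $\hat d_0$ is invertible and that $\|2-2\hat d_0\|\le2t$.

\begin{lemma}\label{construct}
There is a map $\varphi=\varphi_{d,u,t}\in\UCP(A_I,B)$ with
\begin{equation}\label{units}
\varphi(e_{ij})=\hat d_i^{\,*}\hat d_j,\qquad i,j\in I\cup\{0\},
\end{equation}
and $\beta(\varphi,\varphi_0)\le\sqrt{2t}$.
\end{lemma}
\begin{proof}
On the free right $B$-module generated by symbols $\xi$ and $f_j$, $j\in I\cup\{0\}$, define a $B$-valued hermitian form by
\[
\ip{f_j}{f_k}=\delta_{jk}1,\qquad\ip{f_0}\xi=0,\qquad\ip{f_i}\xi=d_i\quad(i\in I),\qquad\ip\xi\xi=u .
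\]
The form is positive, since for $y=f_0b_0+\sum_{i\in F}f_ib_i+\xi b$
\[
\ip yy=b_0^*b_0+\sum_{i\in F}(b_i+d_ib)^*(b_i+d_ib)+b^*\bigl(u-s_F(d)\bigr)b .
\]
Let $E$ be the Hilbert module obtained by separation and completion. The operators $f_jf_k^*$ are matrix units, so $e_{jk}\mapsto f_jf_k^*$ extends to a unital representation $\sigma$ of $A_I$. The vector $f_0$ implements $\varphi_0$. The unit vector $x=f_0\hat d_0+\sqrt t\,\xi$ implements a map obeying \eqref{units}, and $\|x-f_0\|^2=\|2-2\hat d_0\|\le2t$.
\end{proof}

\subsection{A common lower estimate for both distances}
The next lemma treats $\beta$ and $\gamma$ at once. Its point is that the matrix units move the whole family along with the single vector $\sigma(e_{00})x$. The resulting error bound thus does not deteriorate as $t\to0$.

\begin{lemma}\label{frames}
Let $(d,u,d')$ be a datum indexed by $I$, and let $0<t\le1/2$ and $0<r<\sqrt2$. Suppose that $\varphi_{d,u,t}$ and $\varphi_{d',1,t}$ have implementations $(E,\sigma,x)$ and $(E,\sigma',x')$ with
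\[
\|\sigma-\sigma'\|_{\cb}+\|x-x'\|+2\sqrt{2t}\le r .
\]
Then the datum is $\kappa$-solvable, with $\kappa=\sqrt{1-\delta^2}$ and $\delta=1-r^2/2$.
\end{lemma}
\begin{proof}
Define vectors of $E$ by
\[
\zeta=\sigma(e_{00})\,x\,\hat d_0^{\,-1},\qquad g_i=\sigma(e_{i0})\,\zeta\quad(i\in I),\qquad\xi=t^{-1/2}\sigma(1-e_{00})\,x .
\]
From \eqref{units} one computes
\begin{equation}\label{gram}
\ip\zeta\zeta=1,\quad\ip\zeta x=\hat d_0,\quad\ip{g_i}{g_j}=\delta_{ij}1,\quad\ip{g_i}\xi=d_i,\quad\ip\xi\xi=u .
\end{equation}
In particular, $\|\zeta-x\|\le\sqrt{2t}$. Define $\zeta',g_i',\xi'$ in the same way from $\sigma',x'$ and $d'$. Then $\xi'$ is a unit vector with $\ip{g_i'}{\xi'}=d_i'$, and
\[
\|\zeta-\zeta'\|\le\|x-x'\|+2\sqrt{2t}.
\]

For finite $F\subset I$ let $R,R':B^F\to E$ be the adjointable isometries given by the rows $(g_i)_{i\in F}$ and $(g_i')_{i\in F}$. Thus $R$ is the product of the row $(\sigma(e_{i0}))_{i\in F}$ and the diagonal operator with all entries equal to $\zeta$, and similarly for $R'$. The row $(e_{i0})_{i\in F}$ over $A_I$ has norm at most one. Hence
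\[
\|R-R'\|\le\|\sigma-\sigma'\|_{\cb}+\|\zeta-\zeta'\|\le r .
\]
For isometries this means that $R^*R'+R'^*R\ge2\delta$, and therefore
\begin{equation}\label{kappa}
(R'-\delta R)^*(R'-\delta R)\le1+\delta^2-2\delta^2=\kappa^2 .
\end{equation}

We claim that the datum is solved by
\[
\eta_i=\delta\,\ip{g_i}{\xi'},\qquad w=\delta\,\ip\xi{\xi'} .
\]
The column $(d_i'-\eta_i)_{i\in F}$ equals $(R'-\delta R)^*\xi'$. By \eqref{kappa} its norm is at most $\kappa$, which is condition (1) of Definition \ref{solv}. Next, put $\xi_F=\xi-\sum_{i\in F}g_id_i$. By \eqref{gram},
\[
\ip{\xi_F}{\xi_F}=u-s_F(d),\qquad w-m_F(d,\eta)=\delta\,\ip{\xi_F}{\xi'} .
\]
Condition (2) now follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{theorem}\label{fail}
Let $B$ not be monotone complete, and let $I$ be large enough for $B$. For each $n\in\mathbb N$ there are $\varphi_n,\varphi_n'\in\UCP(A_I,B)$ such that
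\begin{align*}
\beta(\varphi_n,\varphi_0),\ \beta(\varphi_n',\varphi_0)&\le\tfrac1n,&\beta(\varphi_n,\varphi_n')&\ge\sqrt2-\tfrac3n,\\
\gamma(\varphi_n,\varphi_0),\ \gamma(\varphi_n',\varphi_0)&\le\tfrac8n,&\gamma(\varphi_n,\varphi_n')&\ge\sqrt2-\tfrac3n .
\end{align*}
\end{theorem}
\begin{proof}
Put $r=\sqrt2-1/n$ and $t=1/(2n^2)$, and let $\kappa$ be as in Lemma \ref{frames}. By Theorem \ref{criterion} there is a datum $(d,u,d')$ which is not $\kappa$-solvable. Take $\varphi_n=\varphi_{d,u,t}$ and $\varphi_n'=\varphi_{d',1,t}$. The upper estimates follow from Lemmas \ref{construct} and \ref{rot}. By Lemma \ref{frames}, any two implementations of $\varphi_n$ and $\varphi_n'$ on a common module obey
\[
\|\sigma-\sigma'\|_{\cb}+\|x-x'\|>r-2\sqrt{2t}=\sqrt2-\tfrac3n .
\]
The cases $\sigma=\sigma'$ and $x=x'$ give the two lower estimates.
\end{proof}

\subsection{Arbitrary domains of infinite dimension}
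Now the domain is prescribed, and the range will be adapted to it. Since $A$ may be commutative, the role of the matrix units has to be taken over by matrices in the range.

\begin{lemma}\label{net}
Let $\dim A=\infty$. There are a unital representation $\pi$ of $A$ on a Hilbert space $\mathcal K$, a state $\omega$, and a net $(J_\alpha)_{\alpha\in\Gamma}$ of isometries $\C^3\to\mathcal K$ such that
\begin{enumerate}
\item $J_\alpha^*\pi(a)J_\alpha\to\omega(a)1$ for each $a\in A$;
\item $J_\alpha^*TJ_\alpha$ is diagonal for each $T\in\pi(A)'$ and each $\alpha$.
\end{enumerate}
For separable $A$ one can take $\Gamma=\mathbb N$.
\end{lemma}
\begin{proof}
The algebra $A$ has an irreducible representation of infinite dimension, or else a sequence of mutually inequivalent irreducible representations. Let $\pi$ be the former, or the direct sum of the latter. In both cases there is an orthonormal sequence $(f_n)$ of common eigenvectors of $\pi(A)'$. Let $\omega$ be a weak$^*$ cluster point of the sequence of vector states $\omega_n$ given by the $f_n$.

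Let $S\subset A$ be finite and $\varepsilon>0$. Infinitely many $n$ obey $|\omega_n(a)-\omega(a)|<\varepsilon$ on $S$. As $f_n\to0$ weakly, we can successively choose $n_1<n_2<n_3$ among them such that $|\ip{f_{n_i}}{\pi(a)f_{n_j}}|<\varepsilon$ for $i\ne j$ and $a\in S$. Let $J_{(S,\varepsilon)}$ have the columns $f_{n_1},f_{n_2},f_{n_3}$. For separable $A$, use the initial segments of a dense sequence, with $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{linear}
Let $V,W:\C^2\to\C^3$ be linear, with $V^*W\ne0$. There are unitary $3\times3$ matrices $U_1,U_2,U_3$ such that
\[
\bigcap_{k=1}^3\,\{V^*U_k^*DU_kW:\ D\text{ diagonal}\}\subset\C\,V^*W .
\]
\end{lemma}
\begin{proof}
Let $N_1,N_2,N_3$ be a basis of $\{N\in M_2:\tr(NV^*W)=0\}$. The matrix $WN_kV^*$ has trace zero. Every such matrix is unitarily equivalent to one with zero diagonal \cite{Fi}. Choose $U_k$ so that $U_kWN_kV^*U_k^*$ has zero diagonal. Then $\tr(N_kV^*U_k^*DU_kW)=0$ for all diagonal $D$. A matrix $C$ in the intersection thus obeys $\tr(N_kC)=0$ for $k=1,2,3$, and hence is a multiple of $V^*W$.
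\end{proof}

\begin{theorem}\label{infinite}
Let $\dim A=\infty$. There is a unital commutative $\mathsf{C}^*$-algebra $\mathcal C$ such that, for each $t\in(0,\pi/2)$, there are $\varphi_1,\varphi_2,\varphi_3\in\UCP(A,M_2(\mathcal C))$ with
\[
\beta(\varphi_1,\varphi_2)\le t,\qquad\beta(\varphi_2,\varphi_3)\le t,\qquad\beta(\varphi_1,\varphi_3)=\sqrt2 .
\]
For separable $A$ one can take $\mathcal C=\mathsf c$.
\end{theorem}
\begin{proof}
Use the notation of Lemma \ref{net}, and put $P=\{+,-\}\times\{1,2,3\}$. Let $\mathcal C$ consist of the bounded functions $f$ on $\Gamma\times P$ for which the six limits $\lim_\alpha f(\alpha,p)$ exist and agree. For $\Gamma=\mathbb N$ this algebra is isomorphic to $\mathsf c$. Put $B=M_2(\mathcal C)$, and consider the isometries
\[
V_2=\begin{pmatrix}1&0\\0&1\\0&0\end{pmatrix},\qquad
V_3^\pm=\begin{pmatrix}1&0\\0&\cos t\\0&\pm\sin t\end{pmatrix},\qquad V_1=V_3^+ .
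\]
For each sign $s$, let $U_{(s,k)}$, $k=1,2,3$, be the unitaries of Lemma \ref{linear} for $V=V_1$ and $W=V_3^s$. For $p=(s,k)$ put
\[
L_p=\{V_1^*U_p^*DU_pV_3^s:\ D\text{ diagonal}\}.
\]
The matrices $V_1^*V_3^+=1$ and $V_1^*V_3^-=\operatorname{diag}(1,\cos2t)$ are not proportional. Hence
\begin{equation}\label{zero}
\bigcap_{p\in P}L_p=\{0\}.
\end{equation}

Define operator valued functions on $\Gamma\times P$ by
\[
X_1(\alpha,p)=J_\alpha U_pV_1,\qquad X_2(\alpha,p)=J_\alpha U_pV_2,\qquad X_3(\alpha,p)=J_\alpha U_pV_3^s .
\]
By Lemma \ref{net}\,(1), the function $X_i^*\pi(a)X_j$ belongs to $B$ whenever $\{i,j\}\ne\{1,3\}$; note that $V_2^*V_3^s$ does not depend on $s$. In particular, $\varphi_i(a)=X_i^*\pi(a)X_i$ defines unital completely positive maps into $B$. The functions $\pi(a)X_1b$ and $\pi(a)X_2b$, with $a\in A$ and $b\in B$, generate a Hilbert $B$-module under the pointwise inner product $Y^*Z$. In this module $X_1$ and $X_2$ implement $\varphi_1$ and $\varphi_2$. Hence $\beta(\varphi_1,\varphi_2)\le\|V_1-V_2\|\le t$, and in the same way $\beta(\varphi_2,\varphi_3)\le t$.

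Now let $(E,\sigma,x_1)$ and $(E,\sigma,x_3)$ implement $\varphi_1$ and $\varphi_3$, and put $c(a)=\ip{x_1}{\sigma(a)x_3}$. Fix a point $q=(\alpha,p)$. The map $c(\cdot)(q)$ can be expressed by an operator in the commutant; for states this argument is found in \cite[proof of Lemma 2.2]{Al}, and for the module setting compare \cite{BS}. Namely, consider the Hilbert space $E\otimes_B\C^2$ formed with the evaluation at $q$. By the Cauchy--Schwarz inequality in this space, the rule
\[
\bigl(\pi(a)X_1(q)v,\ \pi(a')X_3(q)v'\bigr)\longmapsto\ip v{c(a^*a')(q)\,v'},\qquad v,v'\in\C^2,
\]
extends to a contractive sesquilinear form on the product of two $\pi(A)$-invariant closed subspaces of $\mathcal K$. Extended by zero on the orthogonal complements, the form is given by an operator $T$. This operator commutes with $\pi(A)$, because $\pi(a)$ can be moved from one argument of the form to the other as $\pi(a^*)$. Therefore, by Lemma \ref{net}\,(2),
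\[
c(1)(\alpha,p)=X_1(q)^*\,T\,X_3(q)\in L_p .
\]
Since $c(1)\in B$, the limit of $c(1)(\alpha,p)$ along $\Gamma$ does not depend on $p$. It lies in each of the closed subspaces $L_p$, and so it vanishes by \eqref{zero}. Consequently $\|x_1-x_3\|^2=\|2-2\re c(1)\|\ge2$.
\end{proof}

\section{Conclusions and examples}
\subsection{The main results}
\begin{theorem}\label{main}
Let $B$ be a unital $\mathsf{C}^*$-algebra, and let $I$ be large enough for $B$. The following assertions are equivalent:
\begin{enumerate}
\item $B$ is monotone complete;
\item $\beta$ is a metric on $\CP(A,B)$ for every unital $\mathsf{C}^*$-algebra $A$;
\item $\gamma$ is a metric on $\UCP(A,B)$ for every unital $\mathsf{C}^*$-algebra $A$;
\item $\beta$ is a metric on $\UCP(A_I,B)$;
\item $\gamma$ is a metric on $\UCP(A_I,B)$;
\item $\beta(\varphi,\psi)^2\le\|\varphi-\psi\|_{\dec}$ for every unital $\mathsf{C}^*$-algebra $A$ and all $\varphi,\psi\in\CP(A,B)$.
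\end{enumerate}
\end{theorem}
\begin{proof}
By Theorems \ref{suff} and \ref{cont}, assertion (1) implies (2), (3) and (6). Clearly (2) implies (4), and (3) implies (5). If (1) is false, then for large $n$ the maps of Theorem \ref{fail} violate both triangle inequalities, so (4) and (5) are false. By Lemma \ref{declow} these maps obey
\[
\|\varphi_n-\varphi_n'\|_{\dec}\le\|\varphi_n-\varphi_0\|_{\dec}+\|\varphi_0-\varphi_n'\|_{\dec}\le\tfrac4n,
\]
so (6) is false as well.
\end{proof}

\begin{remark}
The proof gives more than the failure of (6). If $B$ is not monotone complete, no estimate $\beta(\varphi,\psi)\le f(\|\varphi-\psi\|_{\dec})$ with $\lim_{s\to0}f(s)=0$ can hold on $\UCP(A_I,B)$. The same is true with $\gamma$ in place of $\beta$, and with the completely bounded norm in place of the decomposable one.
\end{remark}

Theorems \ref{suff} and \ref{infinite} give the counterpart for the domain.

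\begin{theorem}\label{domain}
For a unital $\mathsf{C}^*$-algebra $A$, the Bures distance is a metric on $\CP(A,B)$ for every unital $\mathsf{C}^*$-algebra $B$ if, and only if, $\dim A<\infty$.
\end{theorem}

For $\gamma$, finite dimension of the domain is sufficient by Theorem \ref{suff}. Whether it is also necessary is not decided here.

\subsection{Separable and commutative ranges}
\begin{corollary}
Let $B$ be separable. Each of $\beta$ and $\gamma$ is a metric on $\UCP(A_{\mathbb N},B)$ if, and only if, $\dim B<\infty$.
\end{corollary}
\begin{proof}
Algebras of finite dimension are monotone complete. Conversely, suppose that $B$ is monotone complete and of infinite dimension. Then it contains a sequence of mutually orthogonal positive elements $a_n$ of norm one. For $S\subset\mathbb N$ let $b_S$ be the supremum of the finite sums of the $a_n$ with $n\in S$. If $n\in S\setminus S'$, then $b_S\ge a_n$ and $b_{S'}\le1-a_n$. Thus $b_S-b_{S'}\ge2a_n-1$, and so $\|b_S-b_{S'}\|\ge1$. Hence $B$ is not separable. Now apply Theorem \ref{main}.
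\end{proof}

Thus both triangle inequalities fail, for instance, over $C[0,1]$, over the UHF algebras and over the Cuntz algebras. For $B=C(X)$, monotone completeness means that $X$ is extremally disconnected. These are therefore the only commutative ranges over which $\beta$ or $\gamma$ is a metric for all domains.

The paper ends with an explicit answer to the question of Bhat and Mukherjee.

\begin{example}\label{explicit}
Let $f_0,f_1,\dots$ be the standard basis of the space on which $A_{\mathbb N}$ acts. For $0<t<\pi/2$ and $n\ge1$ put
\[
y_n=\cos t\,f_0+\sin t\,f_n,\qquad y_n'=\cos t\,f_0+(-1)^n\sin t\,f_n .
\]
The formulas $\varphi(a)=(\ip{y_n}{ay_n})_n$ and $\varphi'(a)=(\ip{y_n'}{ay_n'})_n$ define maps in $\UCP(A_{\mathbb N},\mathsf c)$, and
\[
\gamma(\varphi,\varphi_0)\le8t,\qquad\gamma(\varphi_0,\varphi')\le8t,\qquad\gamma(\varphi,\varphi')\ge\sqrt2-2t .
\]
For $t=1/20$ the triangle inequality is violated.
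\end{example}
\begin{proof}
For compact $a$ one has $\|af_n\|\to0$. Hence, for all $a\in A_{\mathbb N}$, the sequences $\ip{y_n}{ay_n}$ and $\ip{y_n}{af_0}$ converge. The sequences $(ay_n)_n$ and $(af_0)_n$ therefore generate a Hilbert $\mathsf c$-module, which shows that $\beta(\varphi,\varphi_0)\le t$. The same applies to $\varphi'$. The upper estimates follow from Lemma \ref{rot}.

Let $(E,\sigma,x)$ and $(E,\sigma',x)$ implement $\varphi$ and $\varphi'$, and put $g=\|\sigma-\sigma'\|_{\cb}$. Define
\[
\zeta=\frac{\sigma(e_{00})x}{\cos t},\qquad\xi=\frac{\sigma(1-e_{00})x}{\sin t},
\]
and define $\zeta',\xi'$ in the same way with $\sigma'$. These are unit vectors, and $\zeta$, $\zeta'$ lie within $t$ of $x$. Consider the Hilbert space obtained from $E$ by evaluating inner products at $n$. There one has $\xi=\sigma(e_{n0})\zeta$ and $\xi'=(-1)^n\sigma'(e_{n0})\zeta'$, as is seen by computing the norms of the differences with $\varphi$ and $\varphi'$. In that space $\|\xi-(-1)^n\xi'\|\le g+2t$, that is,
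\[
(-1)^n\re\ip\xi{\xi'}(n)\ge1-\tfrac12(g+2t)^2 .
\]
The sequence $\ip\xi{\xi'}$ belongs to $\mathsf c$, and so the right hand side cannot be strictly positive. Hence $g\ge\sqrt2-2t$.
\end{proof}

\appendix
\section{Self-dual modules over monotone complete algebras}\label{appA}
A Hilbert $B$-module is \emph{self-dual} if each bounded $B$-linear map from it into $B$ is the inner product with one of its vectors. The following result goes back to Hamana \cite{Ham} and Lin \cite[Lemma 3.7]{Li}; see also \cite[Theorem 4.7]{Fr1}. For von Neumann algebras it is due to Paschke \cite{Pa}.

\begin{theorem}\label{selfdual}
Let $B$ be monotone complete. Each Hilbert $B$-module $E$ is contained, with its inner product, in a self-dual Hilbert $B$-module $E^\sharp$ such that each bounded $B$-linear map $E\to B$ has the form $\ip{\tau}{\cdot}$ for exactly one $\tau\in E^\sharp$.
\end{theorem}

The consequences needed above are obtained as in \cite{Pa}.

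\begin{lemma}\label{sharp}
Let $B$ be monotone complete. Each bounded $B$-linear map $R:E\to G$ between Hilbert $B$-modules has a unique adjointable extension $R^\sharp:E^\sharp\to G^\sharp$. The operation $\sharp$ is linear and respects products and existing adjoints. If $R$ is an isometry, then $R^{\sharp*}R^\sharp=1$.
\end{lemma}
\begin{proof}
By the uniqueness in Theorem \ref{selfdual}, only the zero vector of $E^\sharp$ is orthogonal to $E$. An adjointable operator $T:E^\sharp\to G^\sharp$ is therefore determined by the elements $\ip g{Te}$ with $e\in E$ and $g\in G$. Indeed, if these vanish, then $T$ vanishes on $E$, and so the range of $T^*$ is orthogonal to $E$.

For $\tau\in G^\sharp$ define $R^\dagger\tau\in E^\sharp$ by $\ip{R^\dagger\tau}e=\ip\tau{Re}$, $e\in E$. The map $R^\dagger$ is $B$-linear and has a closed graph, so it is bounded. It is adjointable because $G^\sharp$ is self-dual, and its adjoint extends $R$. Uniqueness and the remaining assertions follow from the first paragraph.
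\end{proof}

\section{From sums to directed sets}\label{appB}
The next fact is due to Sait\^o and Wright, see the discussion of \cite[Theorem 4.7]{Fr1}. A proof is included for completeness. Its last step is Iwamura's decomposition of directed sets, see \cite{Ma}.

\begin{lemma}\label{directed}
If every family in $B$ which has a bound has a least bound, then $B$ is monotone complete.
\end{lemma}
\begin{proof}
First let $(b_\alpha)_{\alpha<\lambda}$ be a norm bounded increasing net of positive elements, indexed by an ordinal $\lambda>0$. We show by induction on $\lambda$ that it has a supremum. By the induction hypothesis, $c_\alpha=\sup(\{0\}\cup\{b_\mu:\mu<\alpha\})$ exists for $\alpha<\lambda$. Put $a_\alpha=b_\alpha-c_\alpha\ge0$. We claim that, for each $\alpha\le\lambda$, the bounds of the family $(a_\mu^{1/2})_{\mu<\alpha}$ are exactly the upper bounds of $\{0\}\cup\{b_\mu:\mu<\alpha\}$.

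If $\mu_1<\dots<\mu_n$, then $c_{\mu_{k+1}}\ge b_{\mu_k}$, and so $a_{\mu_1}+\dots+a_{\mu_n}\le b_{\mu_n}$. This gives one inclusion. The other follows by induction on $\alpha$. If $v$ is a bound of $(a_\mu^{1/2})_{\mu<\alpha}$ and $\mu<\alpha$, then $v-a_\mu$ is a bound of $(a_{\mu'}^{1/2})_{\mu'<\mu}$. Hence $v-a_\mu\ge c_\mu$, that is, $v\ge b_\mu$. The claim for $\alpha=\lambda$ shows that the least bound of $(a_\mu^{1/2})_{\mu<\lambda}$ is the required supremum.

Now let $D$ be a norm bounded, upward directed set. After adding a multiple of $1$ we may suppose that its elements are positive. We use induction on $|D|$. A countable $D$ contains a cofinal increasing sequence, to which the first part applies. If $D$ is uncountable, enumerate it by the initial ordinal $\lambda$ of its cardinality, and fix a map which assigns to each pair in $D$ an upper bound in $D$. Let $D_\alpha$ be the closure under this map of the set of elements with index at most $\alpha$. The sets $D_\alpha$ are directed, increase to $D$, and have cardinality less than $|D|$. Their suprema thus exist and form a norm bounded increasing net indexed by $\lambda$. The supremum of this net is the supremum of $D$.
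\end{proof}

\end{document}
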